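\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[A short proof of the weak geometric lemma]{A short proof of the weak geometric lemma for intrinsic Lipschitz graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

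\begin{document}

\begin{abstract}
Chousionis, F\"assler and Orponen proved that intrinsic Lipschitz graphs in the first Heisenberg group satisfy the \emph{weak geometric lemma} for \emph{vertical $\beta$-numbers}. We give a short, self-contained proof of their theorem.

An identity in the group shows that, near any ball where the graph is not flat, tubes of horizontal segments of any prescribed slope cross the graph. Each such tube improves a given Lipschitz approximation of the slope of the graph, and the total improvement is bounded. No limiting graphs, differentiability theorems, monotone sets or dyadic cubes are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Lipschitz graph in $\R^{n}$ is close to a plane at most locations and scales. In the theory of quantitative rectifiability of G.~David and S.~Semmes \cite{DS}, the most basic form of this principle is called the \emph{weak geometric lemma}: for each $\varepsilon > 0$, the balls in which the graph fails to be $\varepsilon$-flat obey a Carleson packing condition.

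In the Heisenberg group $\He$, the codimension one counterparts of Lipschitz graphs are the \emph{intrinsic Lipschitz graphs} of B.~Franchi, R.~Serapioni and F.~Serra Cassano \cite{FSS06}. Their flatness is measured by \emph{vertical $\beta$-numbers}, which record the deviation from planes parallel to the centre of the group; see Section \ref{s:prelim} for the definitions. This note gives a new proof of the main result of V.~Chousionis, K.~F\"assler and T.~Orponen \cite[Theorem 1.1]{CFO}:

\begin{thm}\label{main}
The weak geometric lemma for vertical $\beta$-numbers holds on every intrinsic Lipschitz graph in $\He$.
\end{thm}

The precise statement is Theorem \ref{precise}. We are aware of three earlier routes to it. The original proof \cite{CFO} first approximates the graph by graphs whose intrinsic gradient is locally constant, and then passes from these to planes. It involves three compactness arguments, the intrinsic Rademacher theorem, a rigidity theorem for entire solutions of a Burgers equation, and a stopping time construction. Next, F\"assler, Orponen and S.~Rigot \cite{FOR} obtained a bilateral version for all Semmes surfaces, a class which contains the entire intrinsic Lipschitz graphs, see \cite{R}. Their proof rests on a stability theorem of A.~Naor and R.~Young \cite{NY1} for \emph{monotone sets}, which builds on work of J.~Cheeger, B.~Kleiner and Naor \cite{CK,CKN}. Finally, Theorem \ref{main} follows from the strong geometric lemma of Chousionis, S.~Li and Young \cite{CLY}, proved with the foliated corona decompositions of \cite{NY2}. The last two routes give more than Theorem \ref{main}. Our aim is simplicity: the deepest facts used below are the Riesz representation and Radon--Nikodym theorems.

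Here is the idea. The graph carries a bounded ``slope'' $g$, and the flux of the horizontal vector field of slope $c$ through the graph has density $g - c$. Suppose that the graph is not flat in a ball $B$. In the \emph{geometric part} of the proof, we find for \textbf{every} relevant $c$ a tube of horizontal segments of slope $c$, with one end above the graph and the other end below it. The flux through this tube shows that $g$ is far from the constant $c$, even in a weak sense. In the \emph{abstract part}, we approximate $g$ in $L^{2}$ by Lipschitz functions. A slowly varying approximant is nearly constant around $B$, so the tube tells us how to improve it, at the price of tripling its Lipschitz constant. These improvements telescope over the scales.

As pointed out in \cite{CFO}, a graph can have constant slope in a ball without being flat there. This does not obstruct our argument, because the tube may leave $B$: it lies in a ball which is larger by a factor of order $1/\varepsilon$.

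Several of the ingredients have precedents. The plan of charging non-flat balls to the $L^{2}$-oscillation of the slope comes from \cite{CFO}, where the influence of X.~Tolsa's paper \cite{T} is acknowledged. Lemma \ref{crossing} is a finite, quantitative substitute for the theorem that sets with constant horizontal normal are vertical half-spaces \cite{FSS01}, and it is related to the argument with colliding characteristics in \cite{CFO}. The facts about epigraphs in Section \ref{s:prelim} are essentially known \cite{FSS11,CMPS}, although we prove them from scratch; for the use of semigroups in this context, compare \cite{BL}. The abstract part is an energy increment argument, of the kind familiar from Szemer\'edi's regularity lemma and from quantitative differentiation \cite{C}.

Section \ref{s:prelim} contains the definitions and the construction of $g$. The geometric and abstract parts are carried out in Section \ref{s:WGL}.

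\section{Preliminaries}\label{s:prelim}

We use the conventions of \cite{CFO}. Thus $\He = \R^{3}$, with the product
\begin{displaymath}
(x,y,t)(x',y',t') = (x + x',\, y + y',\, t + t' + (xy' - yx')/2),
\end{displaymath}
so that $p^{-1} = -p$, and with the left invariant metric
\begin{displaymath}
d(p,q) := \|q^{-1}p\|, \qquad \|(x,y,t)\| := \max\{(x^{2} + y^{2})^{1/2},|t|^{1/2}\}.
\end{displaymath}
Closed balls $B(p,r)$, the Hausdorff measure $\calH^{3}$, and the Lipschitz constant $\Lip f$ of a function $f \colon \He \to \R$ all refer to $d$. The dilations $\delta_{r}(x,y,t) := (rx,ry,r^{2}t)$ are automorphisms which multiply distances by $r$. Lebesgue measure $\calL^{3}$ is invariant under left and right translations, and $\calL^{3}(B(p,r)) = 2\pi r^{4}$. Integrals over subsets of $\He$ are taken with respect to $\calL^{3}$ unless another measure is shown. The vector fields $X := \partial_{x} - \tfrac{y}{2}\partial_{t}$ and $Y := \partial_{y} + \tfrac{x}{2}\partial_{t}$ satisfy
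\begin{equation}\label{flow}
(\alpha X + \gamma Y)F(p) = \frac{d}{ds}\Big|_{s = 0} F(p \cdot (\alpha s,\gamma s,0)), \qquad \alpha,\gamma \in \R.
\end{equation}

A \emph{vertical subgroup} is a plane $\W = V \times \R$, where $V$ is a one-dimensional subspace of $\R^{2}$. With $\V := V^{\perp} \times \{0\}$, each $p \in \He$ has a unique factorisation $p = p_{\W}p_{\V}$ with $p_{\W} \in \W$ and $p_{\V} \in \V$. We also write $\pi_{\W}(p) := p_{\W}$.

\begin{definition}[Intrinsic Lipschitz graphs]
A set $\Gamma \subset \He$ is an \emph{intrinsic $L$-Lipschitz graph over $\W$}, if
\begin{equation}\label{cone}
\|(p^{-1}q)_{\V}\| \leq L\|(p^{-1}q)_{\W}\|, \qquad p,q \in \Gamma.
\end{equation}
\end{definition}

This is a rewording of the cone condition in \cite{CFO}. We do not assume that $\pi_{\W}(\Gamma) = \W$.

\begin{definition}[Vertical $\beta$-numbers]
For $p \in \Gamma$ and $r > 0$, let
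\begin{displaymath}
\beta(B(p,r)) := \inf_{P} \sup_{q \in \Gamma \cap B(p,r)} \frac{\dist(q,P)}{r},
\end{displaymath}
where $P$ ranges over the left translates of all vertical subgroups.
\end{definition}

From now on, $\Gamma$ is a non-empty intrinsic $L$-Lipschitz graph over $\W$, and we may assume that $L \geq 1$. Passing to the closure preserves \eqref{cone} and does not decrease the $\beta$-numbers, so we take $\Gamma$ to be closed. Then $(p,r) \mapsto \beta(B(p,r))$ is an infimum of upper semicontinuous functions, and hence Borel. Rotations around the $t$-axis are isometric automorphisms, so we may also take $\W = \{x = 0\}$. Writing $e_{h} := (h,0,0)$, we then have
\begin{displaymath}
p_{\W} = (0,y,t + xy/2) \quad \text{and} \quad p_{\V} = e_{x} \qquad \text{for } p = (x,y,t).
\end{displaymath}
The map $(w,x) \mapsto we_{x}$ carries $\calL^{2} \times \calL^{1}$ on $\W \times \R$ to $\calL^{3}$. The notation $A \lesssim_{L} B$ means that $A \leq CB$ with $C$ depending only on $L$, and similarly for other subscripts.

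\subsection{The epigraph}
Put $M := L^{2}$ and $\kappa := 1/(4M)$. We define a dilation invariant cone $S$, and the region $\Omega$ above $\Gamma$, by
\begin{displaymath}
S := \{(x,y,t) : M|y| < x, \ 2M|t| < x^{2}\}, \qquad \Omega := \Gamma S = \bigcup_{p \in \Gamma} pS.
\end{displaymath}
Both sets are open.

\begin{lemma}\label{epigraph}
We have $\Omega S \subset \Omega$ and $\Omega \cap \Gamma = \emptyset$. Moreover, the following hold whenever $h > 0$ and $\|b\| \leq \kappa h$.
\begin{itemize}
\item[(i)] If $p \in \Omega \cup \Gamma$, then $pe_{h}b$ and $pbe_{h}$ lie in $\Omega$.
\item[(ii)] If $p \notin \Omega$, then $pe_{-h}b$ and $pbe_{-h}$ lie outside $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(x,y,t),(x',y',t') \in S$, then $M|y + y'| < x + x'$ and
\begin{displaymath}
2M|t + t' + (xy' - yx')/2| < x^{2} + (x')^{2} + 2xx' = (x + x')^{2}.
\end{displaymath}
Thus $SS \subset S$, and so $\Omega S \subset \Omega$. Any $u = (x,y,t) \in S$ satisfies $L|y| < x$ and $L^{2}|t + xy/2| < x^{2}$, that is, $L\|u_{\W}\| < \|u_{\V}\|$. Hence \eqref{cone} gives $\Omega \cap \Gamma = \emptyset$.

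Next, $e_{h}b$ and $be_{h}$ belong to $S$. By dilation, it is enough to check this for $h = 1$. With $b = (x,y,t)$, the two products are then $(1 + x,y,t \pm y/2)$, and
\begin{displaymath}
1 + x \geq \tfrac{3}{4}, \qquad M|y| \leq \tfrac{1}{4}, \qquad 2M|t \pm y/2| \leq \tfrac{3}{8} < (\tfrac{3}{4})^{2}.
\end{displaymath}
This proves (i). The points in (ii) have the form $pu^{-1}$ with $u \in \{b^{-1}e_{h},e_{h}b^{-1}\} \subset S$, and $pu^{-1} \in \Omega$ would imply $p \in \Omega S \subset \Omega$.
\end{proof}

For $w \in \W$, let $\phi(w) := \inf\{x : we_{x} \in \Omega\}$. Since $\Omega$ is open and $\Omega e_{h} \subset \Omega$ for $h > 0$, the function $\phi$ is upper semicontinuous, and
\begin{equation}\label{above}
\Omega = \{we_{x} : w \in \W, \ x > \phi(w)\}.
\end{equation}
Both (i) and (ii) apply to the points of $\Gamma$. Consequently,
\begin{equation}\label{slab}
p \in \Gamma, \quad we_{x} \in B(p,\kappa h) \qquad \Longrightarrow \qquad |x - \phi(w)| \leq h.
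\end{equation}
Taking $h$ large shows that $\phi$ is finite everywhere. Let $\mu$ be the push-forward of $\calL^{2}$ under the map $w \mapsto we_{\phi(w)}$.

\begin{lemma}\label{growth}
For all $p \in \He$ and $r > 0$,
\begin{displaymath}
\mu(B(p,r)) \leq 16\pi r^{3} \quad \text{and} \quad \calH^{3}(\Gamma \cap B(p,r)) \lesssim_{L} r^{3}.
\end{displaymath}
\end{lemma}

\begin{proof}
If a line $x \mapsto we_{x}$ meets $B(p,r)$, then it stays in $B(p,2r)$ for an interval of length $2r$. By Fubini's theorem,
\begin{displaymath}
\mu(B(p,r)) \leq \calL^{2}(\pi_{\W}(B(p,r))) \leq \calL^{3}(B(p,2r))/(2r) = 16\pi r^{3}.
\end{displaymath}
For $0 < h < r$, pick a maximal family $p_{1},\ldots,p_{N} \in \Gamma \cap B(p,r)$ with mutual distances greater than $2\kappa h$. By \eqref{slab}, the disjoint balls $B(p_{i},\kappa h)$ lie in the set
\begin{displaymath}
\{we_{x} : w \in \pi_{\W}(B(p,2r)), \ |x - \phi(w)| \leq h\},
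\end{displaymath}
whose volume is at most $2h \cdot 16\pi(2r)^{3}$. Hence $Nh^{3} \lesssim_{L} r^{3}$. The balls $B(p_{i},h)$ cover $\Gamma \cap B(p,r)$, so the second estimate follows on letting $h \to 0$.
\end{proof}

\subsection{The slope}
The function $g$ in the next lemma plays the role of the intrinsic gradient.

\begin{lemma}\label{slope}
There is a Borel function $g \colon \He \to [-2M,2M]$ such that
\begin{equation}\label{flux}
\int_{\Omega} (cX + Y)F = \int (g - c)F \, d\mu, \qquad c \in \R, \ F \in \mathcal{C}^{\infty}_{c}(\He).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flow} and \eqref{above},
\begin{displaymath}
\int_{\Omega} XF = \int_{\W} \int_{\phi(w)}^{\infty} \frac{d}{dx} F(we_{x}) \, dx \, d\calL^{2}(w) = -\int F \, d\mu.
\end{displaymath}
The points $u_{s} := (2Ms,\pm s,0)$ lie in $S$ for $s > 0$. So, if $F \geq 0$, then
\begin{displaymath}
\int_{\Omega} F(pu_{s}) \, dp = \int_{\Omega u_{s}} F \leq \int_{\Omega} F.
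\end{displaymath}
Differentiating at $s = 0$, we see that the two distributions
\begin{displaymath}
\nu_{\pm}(F) := -\int_{\Omega} (2MX \mp Y)F = 2M\int F \, d\mu \pm \int_{\Omega} YF
\end{displaymath}
are non-negative. Hence they are Radon measures, and their sum is $4M\mu$. By the Radon--Nikodym theorem, $\nu_{+} = (2M + g)\mu$ with $|g| \leq 2M$. This says that $\int_{\Omega} YF = \int gF \, d\mu$, and \eqref{flux} follows.
\end{proof}

\section{The weak geometric lemma}\label{s:WGL}

We can now state Theorem \ref{main} in full.

\begin{thm}\label{precise}
If $\Gamma \subset \He$ is an intrinsic $L$-Lipschitz graph, $\varepsilon > 0$, $z \in \Gamma$ and $R > 0$, then
\begin{displaymath}
\int_{0}^{R} \calH^{3}\big(\{p \in \Gamma \cap B(z,R) : \beta(B(p,r)) \geq \varepsilon\}\big) \, \frac{dr}{r} \lesssim_{\varepsilon,L} R^{3}.
\end{displaymath}
\end{thm}

We keep the normalisations and notation of Section \ref{s:prelim}, and assume without loss of generality that $\varepsilon \leq 1$. In this section, $\lesssim$ stands for $\lesssim_{\varepsilon,L}$.

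\subsection{The geometric part}
The next proposition says that, around a non-flat ball, a Lipschitz test function can tell $g$ apart from any given constant.

\begin{proposition}\label{test}
There are $K \geq 1$ and $\theta > 0$, depending only on $\varepsilon$ and $L$, such that the following holds. If $p \in \Gamma$, $\beta(B(p,r)) \geq \varepsilon$ and $|c| \leq 2M$, then some smooth function $F$, supported in $B(p,Kr)$, satisfies
\begin{displaymath}
|F| \leq 1, \qquad \Lip F \leq 1/r, \qquad \int (g - c)F \, d\mu \geq \theta r^{3}.
\end{displaymath}
\end{proposition}

Fix $c \in [-2M,2M]$, and let $v_{s} := (cs,s,0)$, $s \in \R$, be the horizontal one-parameter subgroup of slope $c$. We first find, at unit scale, a segment of slope $c$ which starts well inside $\Omega$ and ends well outside it.

\begin{lemma}\label{crossing}
Assume that $0 \in \Gamma$ and $\beta(B(0,1)) \geq \varepsilon$, and put $\rho := \kappa\varepsilon/8$. Then there are $a \in \He$ and $s \in \R$, with $\|a\| \lesssim 1$ and $|s| \leq 5/\varepsilon$, such that
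\begin{displaymath}
B(a,\rho) \subset \Omega \quad \text{and} \quad B(av_{s},\rho) \cap \Omega = \emptyset.
\end{displaymath}
\end{lemma}

\begin{proof}
A point $(x,y,t)$ lies within distance $|x - cy|$ of the vertical subgroup $\{x = cy\}$, as one sees by multiplying it on the right by $e_{cy - x}$. Hence $|x - cy| \geq \varepsilon/2$ at some point $q \in \Gamma \cap B(0,1)$. Since $q^{-1} = -q$, we can label the two points $0,q \in \Gamma$ as $p_{0},p_{2}$ in such an order that $(x,y,t) := p_{0}^{-1}p_{2} \in B(0,1)$ satisfies
\begin{displaymath}
h := (x - cy)/4 \in [\varepsilon/8,M].
\end{displaymath}
We travel from $p_{0}$ to $p_{2}$ in two steps. Define $s_{0},s_{1} \in [-5/\varepsilon,5/\varepsilon]$ by $s_{0} + s_{1} = y$ and $s_{1} - s_{0} = t/h$, and let
\begin{displaymath}
u_{i} := e_{h}v_{s_{i}}e_{h} = (2h + cs_{i},s_{i},0), \qquad i \in \{0,1\}.
\end{displaymath}
The group law gives
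\begin{equation}\label{identity}
u_{0}u_{1} = \big(4h + c(s_{0} + s_{1}),\ s_{0} + s_{1},\ h(s_{1} - s_{0})\big) = (x,y,t).
\end{equation}
So, setting $p_{1} := p_{0}u_{0}$, we have $p_{2} = p_{1}u_{1}$.

Let $i = 0$ if $p_{1} \notin \Omega$, and $i = 1$ if $p_{1} \in \Omega$. Since $p_{0},p_{2} \in \Gamma$, in both cases
\begin{displaymath}
p_{i} \in \Omega \cup \Gamma \quad \text{and} \quad p_{i + 1} \notin \Omega.
\end{displaymath}
Take $a := p_{i}e_{h}$ and $s := s_{i}$. Then $av_{s} = p_{i + 1}e_{-h}$ and $\rho \leq \kappa h$, so the claims about the two balls follow from Lemma \ref{epigraph}(i) and (ii). Finally, $\|a\| \leq 1 + \|u_{0}\| + h \lesssim 1$.
\end{proof}

The test function is obtained by sliding a bump along this segment.

\begin{proof}[Proof of Proposition \ref{test}]
By \eqref{flux}, the last requirement on $F$ can be written as $\int_{\Omega} (cX + Y)F \geq \theta r^{3}$. In this form, the statement reduces to the case $p = 0$, $r = 1$. Indeed, the map $\Phi(q) := \delta_{1/r}(p^{-1}q)$ preserves \eqref{cone} and the $\beta$-numbers, and $\Phi(\Omega) = \Phi(\Gamma)S$. If $F$ works for $\Phi(\Gamma)$ and $B(0,1)$, then $F \circ \Phi$ works for $\Gamma$ and $B(p,r)$, because the derivative $cX + Y$ contributes a factor $r^{-1}$ and the change of variables a factor $r^{4}$.

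So let $p = 0$ and $r = 1$, and take $a,s,\rho$ from Lemma \ref{crossing}. For $b = (x,y,t)$, we have
\begin{displaymath}
v_{-s}bv_{s} = (x,y,t + s(x - cy)).
\end{displaymath}
If $\|b\| \leq \tau := \varepsilon\rho^{2}/(16M)$, the last coordinate has modulus at most $\tau^{2} + 15M\tau/\varepsilon \leq \rho^{2}$. As $\tau \leq \rho$, it follows that $\|v_{-s}bv_{s}\| \leq \rho$. Therefore
\begin{equation}\label{ends}
B(a,\tau) \subset \Omega \quad \text{and} \quad B(a,\tau)v_{s} \subset B(av_{s},\rho) \subset \He \setminus \Omega.
\end{equation}
Fix a smooth function $\psi$, depending only on $\tau$, with support in $B(0,\tau)$ and $\int \psi = 1$. Define
\begin{displaymath}
G(q) := \int_{0}^{s} \psi(a^{-1}qv_{-\sigma}) \, d\sigma, \qquad q \in \He,
\end{displaymath}
where the integral is oriented if $s < 0$. By \eqref{flow} and the fundamental theorem of calculus,
\begin{displaymath}
(cX + Y)G(q) = \psi(a^{-1}q) - \psi(a^{-1}qv_{-s}).
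\end{displaymath}
The two terms on the right are supported in $B(a,\tau)$ and $B(a,\tau)v_{s}$, respectively. Thus \eqref{ends} yields
\begin{displaymath}
\int_{\Omega} (cX + Y)G = 1.
\end{displaymath}

It remains to normalise $G$. Since $\|a\|,|s|,|c| \lesssim 1$, the support of $G$ lies in a ball $B(0,K)$, where $K \geq 1$ depends only on $\varepsilon$ and $L$. The maps $q \mapsto a^{-1}qv_{-\sigma}$ are affine with coefficients $\lesssim 1$, so $G$ and its Euclidean gradient have size $\lesssim 1$. If $q \in B(0,K)$ and $\|u\| \leq 1$, then the Euclidean distance from $q$ to $qu$ is $\lesssim \|u\|$, whence $|G(qu) - G(q)| \lesssim \|u\|$. For $\|u\| > 1$, the same estimate follows from $|G| \lesssim 1$. As $G$ vanishes outside $B(0,K)$, this shows that $\Lip G \lesssim 1$. We take $F := \theta G$, with $\theta > 0$ small enough in terms of $\varepsilon$ and $L$.
\end{proof}

\subsection{The abstract part}
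Let $K$ and $\theta$ be as in Proposition \ref{test}, and put $\eta := \theta/(48\pi K^{4})$. Fix $z \in \Gamma$ and $R > 0$, and write $U := B(z,2KR)$. For $r > 0$, let
\begin{displaymath}
A_{r} := \{p \in \Gamma \cap B(z,R) : \beta(B(p,r)) \geq \varepsilon\}
\end{displaymath}
and
\begin{displaymath}
\calE(r) := \inf\left\{ \int_{U} |g - f|^{2} \, d\mu \ : \ f \colon \He \to \R, \ \Lip f \leq \eta/r \right\}.
\end{displaymath}
The function $\calE$ is non-decreasing. Testing with $f = 0$ and using Lemma \ref{growth}, we find that
\begin{equation}\label{budget}
0 \leq \calE(r) \leq 4M^{2}\mu(U) \lesssim R^{3}.
\end{equation}

\begin{lemma}\label{increment}
For $0 < r \leq R$, we have $\calH^{3}(A_{r}) \lesssim \calE(r) - \calE(r/3)$.
\end{lemma}

\begin{proof}
Pick a maximal family $p_{1},\ldots,p_{N} \in A_{r}$ with mutual distances greater than $2Kr$. The balls $B_{i} := B(p_{i},Kr)$ are disjoint and contained in $U$. The balls $B(p_{i},2Kr)$ cover $A_{r}$, so $\calH^{3}(A_{r}) \lesssim Nr^{3}$ by Lemma \ref{growth}.

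Let $f$ be a competitor for $\calE(r)$. We may assume that $|f| \leq 2M$, since truncation at $\pm 2M$ increases neither $\Lip f$ nor $|g - f|$. Let $F_{i}$ be the function given by Proposition \ref{test} for the ball $B(p_{i},r)$ and the slope $c = f(p_{i})$, and set
\begin{displaymath}
\tilde{f} := f + \eta\sum_{i = 1}^{N} F_{i}.
\end{displaymath}
Any pair of points meets at most two of the balls $B_{i}$, so $\Lip \tilde{f} \leq 3\eta/r$. In other words, $\tilde{f}$ is a competitor for $\calE(r/3)$. Since $|f - f(p_{i})| \leq K\eta$ on $B_{i}$,
\begin{align*}
\int_{B_{i}} \big(|g - f|^{2} - |g - \tilde{f}|^{2}\big) \, d\mu & = 2\eta\int (g - f)F_{i} \, d\mu - \eta^{2}\int F_{i}^{2} \, d\mu\\
& \geq 2\eta\theta r^{3} - (2K + 1)\eta^{2}\mu(B_{i}) \geq \eta\theta r^{3}.
\end{align*}
The last step uses $\mu(B_{i}) \leq 16\pi K^{3}r^{3}$ and the choice of $\eta$. Outside the balls $B_{i}$ we have $\tilde{f} = f$, so summing over $i$ gives
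\begin{displaymath}
\calE(r/3) + \eta\theta Nr^{3} \leq \int_{U} |g - f|^{2} \, d\mu.
\end{displaymath}
Taking the infimum over $f$, we obtain $Nr^{3} \lesssim \calE(r) - \calE(r/3)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
For $0 < r_{0} < R$, Lemma \ref{increment} and \eqref{budget} give
\begin{align*}
\int_{r_{0}}^{R} \calH^{3}(A_{r}) \, \frac{dr}{r} & \lesssim \int_{r_{0}}^{R} \big(\calE(r) - \calE(r/3)\big) \, \frac{dr}{r}\\
& = \int_{R/3}^{R} \calE(r) \, \frac{dr}{r} - \int_{r_{0}/3}^{r_{0}} \calE(r) \, \frac{dr}{r} \lesssim R^{3}.
\end{align*}
The theorem follows on letting $r_{0} \to 0$.
\end{proof}

\begin{remark}
The proof is effective. If we choose $\psi = \tau^{-4}\psi_{0} \circ \delta_{1/\tau}$ for one fixed bump function $\psi_{0}$, then $1/\tau$, $K$, $1/\theta$, $1/\eta$ and all the implicit constants above are bounded by fixed powers of $2L/\varepsilon$. So, for $L \geq 1$ and $\varepsilon \leq 1$, Theorem \ref{precise} holds with the constant $(2L/\varepsilon)^{C}$, where $C$ is absolute.
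\end{remark}

\end{document}
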